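\documentclass[11pt]{article}

\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\uh}{\hat u}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Commutator-Free Derivation of a Fractional Cross-Diffusion System from a Many-Particle System Driven by L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Daus, Ptashnyk, and Raithel obtained a fractional cross-diffusion system as the limit of moderately interacting particles driven by L\'evy noise. We give a short proof of their theorem under weaker assumptions. The hardest step of the original argument is to commute the mollifier with the drift. We remove this step by estimating the empirical measure itself, in a Hilbert norm that dominates the mollified $L^2$-norm and for which multiplication by a Sobolev function is bounded uniformly in the number of particles. By positivity, the new norm needs no further assumption on the initial data. The rest is It\^o's formula and Gr\"onwall's inequality. The required bounds for the macroscopic systems are also proved, from a single bilinear estimate.
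\end{abstract}

\section{Introduction}

Cross-diffusion systems describe populations in which each species drifts in response to the densities of the others. If the individuals disperse by long jumps and interact nonlocally, a natural model is
\begin{equation}\label{sys}
\partial_t u_i+\sigma_i(-\Delta)^\alpha u_i=\diver\Big(\sum_{j=1}^n a_{ij}u_i\nabla^\beta u_j\Big)\quad\text{in }(0,T)\times\R^d,\qquad u_i(0)=u_i^0,
\end{equation}
for $i=1,\dots,n$, where $a_{ij}\in\R$, $\sigma_i>0$, and $\nabla^\beta=\nabla(-\Delta)^{(\beta-1)/2}$. We always assume that $\alpha\in(1/2,1)$, $\beta\in(0,1)$, and $\beta+1<2\alpha$.

Daus, Ptashnyk, and Raithel \cite{DPR} derived \eqref{sys} from a system of moderately interacting particles, using the $L^2$-method of Oelschl\"ager \cite{O87,O89} and Stevens \cite{S00}. For later uses of this method with Brownian noise see \cite{CHJ,NP}. Scalar equations with stable noise have been treated by Duhamel's formula in \cite{HJMRZ,OS,SHY}. The closest of these works is that of Olivera and Simon \cite{OS}, which allows velocities of positive order, with a truncated drift and with the mollified initial measures bounded in a Bessel potential space. Entropy methods for cross-diffusion and porous medium equations are developed in \cite{LYZ,KP}. For the theorem of \cite{DPR} itself we know of no proof other than the original one.

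In that proof an empirical measure $S$ is replaced by $W_N*S$, where $W_N$ is a mollifier. If $b$ is the drift, this produces the commutator $W_N*(bS)-b\,(W_N*S)$. Since the dissipation controls only $\alpha$ derivatives, the commutator has to be estimated in $H^{1-\alpha}$. This is done in \cite[Section 3, Step 3.1]{DPR} by a repeated splitting in frequency and a lemma of Oelschl\"ager, for which the Fourier transform of the mollifier must decay exponentially and satisfy a differential inequality.

The aim of this article is to show that the commutator need not be formed. Let $\mu$ be the difference between the empirical measure and the macroscopic density. In place of $\|W_N*\mu\|_2^2$ we estimate
\begin{equation}\label{idea}
\iint\big(1+G(x-y)\big)\,(W_N*W_N)(x-y)\,\mu(\mathrm dx)\,\mu(\mathrm dy),
\end{equation}
where $G$ is a fixed Bessel kernel with $G\le G(0)=1$. Two observations make this useful. First, \eqref{idea} is the square of a norm in which multiplication by a Sobolev function is bounded, uniformly in $N$. The particle system can therefore be compared with the PDE just as one compares two solutions of the PDE. Second, since $G\le1$ and empirical measures are positive, \eqref{idea} is initially at most $2\|W_N*\mu\|_2^2$ plus a negligible error.

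The choice of \eqref{idea} is, to our knowledge, new. The ideas around it are not. Applying It\^o's formula to a quadratic functional goes back to Oelschl\"ager, and controlling the drift by a stopping time and two mollification scales is taken from \cite{S00,DPR}. The functional \eqref{idea} has the form of a modulated energy \cite{Se20}. Empirical measures are treated as elements of Sobolev spaces of negative order in, e.g., \cite{FM}, and spaces defined by general Fourier weights are studied in \cite[Section 10.1]{H}. The proof of our multiplication estimate is a classical proof that $H^q$ is an algebra. Nguyen and Serfaty \cite{NS} also enlarge a mollified distance in order to close a Gr\"onwall argument, in their case by summing $L^\infty$-distances over many scales. Our existence proof is a fixed-point argument in the style of Fujita and Kato \cite{FK}.

The rest of this section describes the model, and Section~\ref{sec:results} states the results. The main theorem is proved in Section~\ref{sec:1}, and the convergence of the empirical measures is deduced in Section~\ref{sec:2}. Sections~\ref{sec:3} and~\ref{sec:4} prove what we need about the macroscopic systems. A few elementary facts are collected in the Appendix. No result of \cite{DPR,O89,S00} is used.

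\subsection{Description of the microscopic dynamics}

Let $W_1$ be an even probability density on $\R^d$. For $\kappa_N=N^{\kappa/d}$ and $\hat\kappa_N=N^{\hat\kappa/d}$ put
\[
W_N(x)=\kappa_N^dW_1(\kappa_Nx),\qquad \hat W_N(x)=\hat\kappa_N^dW_1(\hat\kappa_Nx),\qquad \hat V_N=W_N*\hat W_N .
\]
Species $i$ consists of $N_i$ particles, which move according to
\begin{equation}\label{sde}
\mathrm dX_i^k(t)=-\sum_{j=1}^n\frac{a_{ij}}N\sum_{\ell=1}^{N_j}\nabla^\beta\hat V_N\big(X_i^k(t)-X_j^\ell(t)\big)\dd t+\sigma_i^{1/(2\alpha)}\dd L_i^k(t),\qquad k=1,\dots,N_i .
\end{equation}
The $L_i^k$ are independent L\'evy processes with generator $-(-\Delta)^\alpha$. They are independent of the initial configuration, which includes the numbers $N_i$, and the filtration satisfies the usual conditions. Under assumption \eqref{W} below, $\nabla^\beta\hat V_N$ is bounded and Lipschitz, so \eqref{sde} has a unique strong solution.

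The noise in \eqref{sde} is normalized to have generator $-\sigma_i(-\Delta)^\alpha$, which is the generator used throughout \cite{DPR}. The coefficient is written there as $\sqrt{2\sigma_i}$; if this is taken literally, $\sigma_i$ should be replaced by $(2\sigma_i)^\alpha$ in the macroscopic equations.

\subsection{Regularized empirical processes}

The empirical measures, their regularizations, and their total mass are
\[
S_i^N(t)=\frac1N\sum_{k=1}^{N_i}\delta_{X_i^k(t)},\qquad h_i^N(t)=W_N*S_i^N(t),\qquad M_N=\sum_{i=1}^n\frac{N_i}N .
\]
For $v=(v_1,\dots,v_n)$ we abbreviate
\[
B_iv=\sum_{j=1}^na_{ij}\nabla^\beta v_j,\qquad B_i^Nv=B_i(\hat W_N*v).
\]
The drift in \eqref{sde} is then the field $-B_i^Nh^N(t)$, evaluated at $X_i^k(t)$.

\subsection{It\^o's formula for L\'evy processes}

Fix the numbers $N_i$ and write $X=(X_i^k)_{i,k}$. Let $\Phi(t,x)$ be bounded and continuous, together with one derivative in $t$ and two in $x=(x_i^k)_{i,k}$. By It\^o's formula \cite[Section 4.4]{A},
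\begin{equation}\label{ito}
\Phi(t,X(t))-\int_0^t\mathcal A\Phi(\tau,X(\tau))\dd\tau,\qquad
\mathcal A=\partial_t-\sum_{i,k}\Big((B_i^Nh^N)(x_i^k)\cdot\nabla_{x_i^k}+\sigma_i(-\Delta_{x_i^k})^\alpha\Big),
\end{equation}
is a local martingale. It is bounded on $[0,T]$ and hence a martingale. We shall not need its explicit form or its quadratic variation.

\subsection{Additional notation}

We write $F(\nu)(\xi)=\int e^{-\mathrm ix\cdot\xi}\nu(\mathrm dx)$, $\langle\nu,f\rangle=\int f\dd\nu$, $\jb\xi=(1+|\xi|^2)^{1/2}$, and $\Lambda=(-\Delta)^{1/2}$. The $L^p(\R^d)$-norm is $\|\cdot\|_p$, and
\[
\|f\|_{H^a}^2=(2\pi)^{-d}\int\jb\xi^{2a}|F(f)|^2\dd\xi,\qquad
\|f\|_{[0,T]}^2=\sup_{0\le t\le T}\|f(t)\|_2^2+\int_0^T\|\Lambda^\alpha f(t)\|_2^2\dd t .
\]
Squared norms of vectors are summed over the components. We set
\[
r=\frac d2+2,\qquad \gamma=1-\alpha+\beta,\qquad \sigma=\min_i\sigma_i .
\]
The assumption $\beta+1<2\alpha$ says that $\gamma<\alpha$. Constants $C$, and those hidden in $\lesssim$, never depend on $N$. They may depend on $n,d,\alpha,\beta,a_{ij},\sigma_i,W_1$, and, except in Section~\ref{sec:3}, on $T$ and on the $L^\infty(0,T;H^r)$-bounds for the macroscopic solutions.

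\section{Formulation of the main results}\label{sec:results}

We use the scaling of \cite{DPR}: for some $\delta\in(0,1)$ and $\rho>0$,
\begin{equation}\label{scaling}
0<\hat\kappa<\frac{\delta d}{d+4},\qquad \delta(1+\rho)d<\kappa<\frac d{d+3},\qquad\text{and}\qquad\delta_N:=N^{-\delta}.
\end{equation}
It enters only through the two consequences
\begin{equation}\label{scaling2}
\hat\kappa_N^{2r}\delta_N\le1\qquad\text{and}\qquad \eps_N:=\kappa_N^{-2}+N^{-1}\kappa_N^{d+2\alpha}\le2\kappa_N^{-1}\le2\delta_N^{1+\rho}.
\end{equation}
On the kernel we assume
\begin{equation}\label{W}
\int|x|^2W_1(x)\dd x<\infty,\qquad |F(W_1)(\xi)|\lesssim\jb\xi^{-r}.
\end{equation}
The particles are first compared with the regularized system
\begin{equation}\label{reg}
\partial_t\uh_i^N+\sigma_i\Lambda^{2\alpha}\uh_i^N=\diver\big(\uh_i^NB_i^N\uh^N\big)\quad\text{in }(0,T)\times\R^d,\qquad \uh_i^N(0)=u_i^0 .
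\end{equation}
By a \emph{solution} of \eqref{sys} or \eqref{reg} we mean a distributional solution in $L^\infty(0,T;H^r)^n\cap C([0,T];L^2)^n$. Every solution belongs to $C^1([0,T];L^2)^n$, see the Appendix. The following result contains \cite[Theorem 1]{DPR}.

\begin{theorem}\label{thm1}
Assume \eqref{scaling} and \eqref{W}. Let $u^0\in H^s(\R^d)^n$, $s\ge d/2+2$, be non-negative, and suppose that
\begin{equation}\label{init}
\lim_{m\to\infty}\sup_N\PP[M_N\ge m]=0,\qquad \lim_{N\to\infty}\PP\big[\|h^N(0)-u^0\|_2^2\ge\delta_N^{1+\rho}\big]=0 .
\end{equation}
Let $T$ be an existence time from Theorem~\ref{thm3} or, more generally, any time for which \eqref{reg} has solutions with
\begin{equation}\label{bound}
\sup_N\sup_{0\le t\le T}\|\uh^N(t)\|_{H^r}<\infty .
\end{equation}
Then
\[
\lim_{N\to\infty}\PP\big[\|h^N-\uh^N\|_{[0,T]}^2\ge\delta_N\big]=0 .
\]
\end{theorem}

\begin{remark}[Assumptions]
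In \cite{DPR} the kernel is radial, and $F(W_1)$ lies in $C_b^2$, decays exponentially, and satisfies $|\Delta F(W_1)|\lesssim\jb\xi^2|F(W_1)|$. This implies \eqref{W}, since a probability density with a $C^2$ Fourier transform has a finite second moment. Unlike those conditions, \eqref{W} admits smooth kernels of compact support.
\end{remark}

\begin{remark}[Time interval]
In \cite{DPR}, $T$ is the local existence time for \eqref{reg}, or is arbitrary if the data are small. The proof there uses a uniform $H^s$-bound on $[0,T]$, which implies \eqref{bound}. We establish this bound in both cases in Theorem~\ref{thm3}.
\end{remark}

The second theorem removes both regularizations. For finite measures let
\[
d(\nu_1,\nu_2)=\sup_{f\in\mathcal B}\langle\nu_1-\nu_2,f\rangle,\qquad \mathcal B=\{f\in C_b^1(\R^d):\|f\|_\infty+\|\nabla f\|_\infty\le1\}.
\]

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, let $u$ solve \eqref{sys} on $[0,T]$, and suppose that
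\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{N\to\infty}\PP\Big[\sum_{i=1}^nS_i^N(0)(\{|x|>R\})\ge\varsigma\Big]=0\qquad\text{for all }\varsigma>0 .
\end{equation}
Then each $u_i(t)$ is non-negative and integrable, and $\sum_i\sup_{0\le t\le T}d(S_i^N(t),u_i(t))\to0$ in probability.
\end{theorem}

This contains \cite[Theorem 2]{DPR}, where $\sum_i\langle S_i^N(0),\log^2(2+|x|^2)\rangle$ is assumed to be bounded in probability, a condition that implies \eqref{tight}. The last two theorems concern the macroscopic systems.

\begin{theorem}\label{thm3}
Let $u^0\in H^s(\R^d)^n$ with $s\ge d/2+2$.
\begin{itemize}
\item[i)] (Local solution) There is $T=T(\|u^0\|_{H^s})>0$, independent of $N$, such that \eqref{sys} and \eqref{reg} each have a solution $v\in C([0,T];H^s)^n$ with
\[
\|v\|_{\mathcal X}^2:=\sup_{0\le t\le T}\|v(t)\|_{H^s}^2+\int_0^T\|\Lambda^\alpha v(t)\|_{H^s}^2\dd t\le C\|u^0\|_{H^s}^2 .
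\]
\item[ii)] (Global solution for small data) If $2\alpha-1-\beta<d/2$, there is $\theta>0$ such that i) holds for every $T>0$ whenever $\|u^0\|_{H^s}\le\theta$.
\end{itemize}
\end{theorem}

The condition in ii) always holds for $d\ge2$. For $d=1$ it follows from either of the conditions $\alpha-\beta<1/2$ and $\alpha<3/4$, one of which is assumed in \cite{DPR}.

\begin{theorem}\label{thm4}
Solutions of \eqref{sys} and of \eqref{reg} are unique. If \eqref{W} and \eqref{bound} hold and $u$ solves \eqref{sys} on $[0,T]$, then $\|\uh^N-u\|_{[0,T]}\lesssim\hat\kappa_N^{-1}$.
\end{theorem}

\section{Argument for Theorem~\ref{thm1}}\label{sec:1}

We begin by constructing the norm. Let $q=r-\gamma$, and let
\[
g(\xi)=c\,\jb\xi^{-2q},\qquad G(x)=\int\cos(x\cdot\xi)\,g(\xi)\dd\xi,
\]
with $c$ chosen so that $\int g=1$. Since $q>d/2+1$, the density $g$ has a finite second moment, and so
\begin{equation}\label{G}
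0\le1-G(x)\lesssim|x|^2 .
\end{equation}
Put
\[
V_N=W_N*W_N,\qquad K_N=(1+G)V_N,\qquad p_N=F(K_N)=F(V_N)+F(V_N)*g .
\]
Because $W_N$ is even, $F(V_N)=|F(W_N)|^2$ takes values in $[0,1]$. For $0\le a\le1$, and for $\nu$ the sum of a finite signed measure and an $H^1$-function, define
\[
\|\nu\|_{N,a}^2=(2\pi)^{-d}\int p_N(\xi)\jb\xi^{2a}|F(\nu)(\xi)|^2\dd\xi .
\]
Thus $\|\nu\|_{N,0}^2=\langle\nu,K_N*\nu\rangle$ is the functional \eqref{idea}.

\begin{lemma}\label{lem}
For such $a$ and $\nu$, and for $f\in H^{r-\beta}(\R^d)$,
\begin{gather}
\|W_N*\nu\|_{H^a}\le\|\nu\|_{N,a},\qquad \|f\|_{N,a}\le\sqrt2\,\|f\|_{H^a},\label{compare}\\
\int p_N(\xi)\jb\xi^{2a}\dd\xi\lesssim\kappa_N^{d+2a},\label{trace}\\
\|f\nu\|_{N,1-\alpha}\lesssim\|f\|_{H^{r-\beta}}\|\nu\|_{N,1-\alpha}.\label{product}
\end{gather}
For $\nu\in H^1$, the estimate \eqref{product} also holds with $\|\cdot\|_{H^{1-\alpha}}$ in place of $\|\cdot\|_{N,1-\alpha}$.
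\end{lemma}

\begin{proof}
The bounds \eqref{compare} follow from $|F(W_N)|^2\le p_N\le2$. By \eqref{peetre} and the moment bound for $g$, the integral in \eqref{trace} is at most $C\int|F(W_N)|^2\jb\xi^{2a}\dd\xi$. Rescaling and \eqref{W} then give \eqref{trace}.

One of $|\eta|$ and $|\xi-\eta|$ is at least $|\xi|/2$. Hence $g(\eta)g(\xi-\eta)\le g(\xi/2)\big(g(\eta)+g(\xi-\eta)\big)$, and so $g*g\lesssim g$. It follows that
\begin{equation}\label{subconv}
p_N*g=F(V_N)*(g+g*g)\lesssim F(V_N)*g\le p_N .
\end{equation}
Now $F(f\nu)=(2\pi)^{-d}F(f)*F(\nu)$ and $r-\beta=q+1-\alpha$. By \eqref{peetre} and the Cauchy--Schwarz inequality,
\begin{align*}
\jb\xi^{2(1-\alpha)}|F(f\nu)(\xi)|^2
&\lesssim\Big(\int\jb{\xi-\eta}^{1-\alpha}|F(f)(\xi-\eta)|\,\jb\eta^{1-\alpha}|F(\nu)(\eta)|\dd\eta\Big)^2\\
&\lesssim\|f\|_{H^{r-\beta}}^2\int g(\xi-\eta)\jb\eta^{2(1-\alpha)}|F(\nu)(\eta)|^2\dd\eta .
\end{align*}
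Integrating against $p_N(\xi)\dd\xi$ and using \eqref{subconv} gives \eqref{product}. Integrating against $\mathrm d\xi$ gives the last claim.
\end{proof}

For fixed $N$, \eqref{W} and $g*g\lesssim g$ show that $p_N$ is bounded by a multiple of $g$. Hence $\jb\xi^2p_N\in L^1\cap L^\infty$ and $K_N\in C_b^2\cap H^2$. This justifies the uses of It\^o's formula and Parseval's identity below.

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
Let $m\ge1$. We show that, for every deterministic initial configuration with $M_N\le m$,
\begin{equation}\label{goal}
\PP\big[\|h^N-\uh^N\|_{[0,T]}^2\ge\delta_N\big]\lesssim\delta_N^{-1}\big(\|h^N(0)-u^0\|_2^2+m\eps_N\big).
\end{equation}
This suffices. Indeed, for a random initial configuration, conditioning and \eqref{scaling2} bound the same probability by
\[
\PP[M_N>m]+\PP\big[\|h^N(0)-u^0\|_2^2\ge\delta_N^{1+\rho}\big]+Cm\delta_N^\rho .
\]
By \eqref{init}, this tends to zero when first $N\to\infty$ and then $m\to\infty$.

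Set $\mu_i=S_i^N-\uh_i^N$. Then $h^N-\uh^N-W_N*\mu=W_N*\uh^N-\uh^N$, so \eqref{moll} and \eqref{bound} give
\begin{equation}\label{bias}
\|h^N-\uh^N-W_N*\mu\|_{H^1}\lesssim\kappa_N^{-1}.
\end{equation}
With \eqref{compare} this yields
\begin{equation}\label{dominate}
\|h^N-\uh^N\|_{H^a}\le\|\mu\|_{N,a}+C\kappa_N^{-1},\qquad 0\le a\le1 .
\end{equation}
It remains to estimate $\mu$, which we do in four steps.

\medskip
\noindent\textbf{Step 1: The initial value.}
Write $K_N=2V_N-k_N$ with $k_N=(1-G)V_N$. By \eqref{G} and \eqref{W}, we have $k_N\ge0$ and $\|k_N\|_1\lesssim\kappa_N^{-2}$. At $t=0$,
\[
\|\mu_i\|_{N,0}^2=2\|W_N*\mu_i\|_2^2+2\langle S_i^N,k_N*u_i^0\rangle-\langle S_i^N,k_N*S_i^N\rangle-\langle u_i^0,k_N*u_i^0\rangle .
\]
The last two pairings are non-negative and can be dropped. The remaining one is at most $m\|k_N\|_1\|u_i^0\|_\infty$. By \eqref{bias} we obtain
\begin{equation}\label{start}
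\|\mu(0)\|_{N,0}^2\lesssim\|h^N(0)-u^0\|_2^2+m\kappa_N^{-2}.
\end{equation}

\medskip
\noindent\textbf{Step 2: The evolution of $\|\mu\|_{N,0}^2$.}
We have $\|\mu(t)\|_{N,0}^2=\Phi(t,X(t))$, where
\[
\Phi(t,x)=\sum_{i=1}^n\Big[\frac1{N^2}\sum_{k,\ell}K_N(x_i^k-x_i^\ell)-\frac2N\sum_k\big(K_N*\uh_i^N(t)\big)(x_i^k)+\big\langle\uh_i^N(t),K_N*\uh_i^N(t)\big\rangle\Big]
\]
is admissible in \eqref{ito}. Let $\varphi_i=K_N*\mu_i$. Since $K_N$ is even,
\[
\mathcal A\Phi=\sum_{i=1}^n\Big[-2\big\langle S_i^N,B_i^Nh^N\cdot\nabla\varphi_i+\sigma_i\Lambda^{2\alpha}\varphi_i\big\rangle-2\langle\partial_t\uh_i^N,\varphi_i\rangle+\frac{2\sigma_iN_i}{N^2}(\Lambda^{2\alpha}K_N)(0)\Big].
\]
The last term corrects for the diagonal $k=\ell$, whose contribution to $\Phi$ is constant. By \eqref{trace} it is at most $CmN^{-1}\kappa_N^{d+2\alpha}$. Inserting \eqref{reg}, we find
\[
\mathcal A\Phi\le-2\sum_{i=1}^n\Big[\sigma_i\langle\mu_i,\Lambda^{2\alpha}\varphi_i\rangle+\langle J_i,\nabla\varphi_i\rangle\Big]+Cm\eps_N,
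\]
where $J_i$ is the difference of the two fluxes,
\begin{equation}\label{flux}
J_i=S_i^NB_i^Nh^N-\uh_i^NB_i^N\uh^N=\mu_i\,B_i^Nh^N+\uh_i^N\,B_i^N(h^N-\uh^N).
\end{equation}
We apply Parseval's identity to both pairings. In the first we use $|\xi|^{2\alpha}\ge\jb\xi^{2\alpha}-1$, and in the second $|\xi|\le\jb\xi^{1-\alpha}\jb\xi^\alpha$ and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{energy}
\mathcal A\Phi\le-2\sigma\|\mu\|_{N,\alpha}^2+2\sigma\|\mu\|_{N,0}^2+2\|J\|_{N,1-\alpha}\|\mu\|_{N,\alpha}+Cm\eps_N .
\end{equation}

\medskip
\noindent\textbf{Step 3: Estimate for the flux.}
Consider a time at which $\|\mu\|_{N,0}^2\le\delta_N$. As $h^N=W_N*\uh^N+W_N*\mu$, it follows from \eqref{moll}, \eqref{bound}, \eqref{compare}, and \eqref{scaling2} that
\[
\|B_i^Nh^N\|_{H^{r-\beta}}\lesssim\|\hat W_N*h^N\|_{H^r}\lesssim\|\uh^N\|_{H^r}+\hat\kappa_N^r\|W_N*\mu\|_2\lesssim1 .
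\]
We apply \eqref{product} to the two products on the right of \eqref{flux}, with $f=B_i^Nh^N$ and $f=\uh_i^N$. By \eqref{compare} and \eqref{dominate},
\[
\|J\|_{N,1-\alpha}\lesssim\|\mu\|_{N,1-\alpha}+\|h^N-\uh^N\|_{H^\gamma}\lesssim\|\mu\|_{N,\gamma}+\kappa_N^{-1}.
\]
We insert this in \eqref{energy}. Since $\gamma<\alpha$, Young's inequality and \eqref{absorb} give
\begin{equation}\label{drift}
\mathcal A\Phi+\sigma\|\mu\|_{N,\alpha}^2\le C\|\mu\|_{N,0}^2+Cm\eps_N\qquad\text{whenever }\|\mu\|_{N,0}^2\le\delta_N .
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion.}
The process
\[
Y(t)=\|\mu(t)\|_{N,0}^2+\sigma\int_0^t\|\mu(\tau)\|_{N,\alpha}^2\dd\tau
\]
is right-continuous and, for fixed $N$, bounded. By \eqref{dominate} there is $C_1\ge1$ with
\begin{equation}\label{Y}
\|h^N-\uh^N\|_{[0,T]}^2\le C_1\Big(\sup_{[0,T]}Y+\eps_N\Big).
\end{equation}
Let $\lambda=\delta_N/(2C_1)$ and $t^N=T\wedge\inf\{t\in[0,T]:Y(t)>\lambda\}$. We may assume that $\eps_N<\lambda$, since otherwise \eqref{goal} is trivial. Before $t^N$ the estimate \eqref{drift} applies, so optional stopping in \eqref{ito} gives
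\[
\EE\,Y(t\wedge t^N)\le Y(0)+Cm\eps_N+C\int_0^t\EE\,Y(\tau\wedge t^N)\dd\tau,\qquad 0\le t\le T .
\]
By Gr\"onwall's inequality and \eqref{start},
\[
\EE\,Y(t^N)\lesssim\|h^N(0)-u^0\|_2^2+m\eps_N .
\]
If $\|h^N-\uh^N\|_{[0,T]}^2\ge\delta_N$, then $\sup_{[0,T]}Y>\lambda$ by \eqref{Y}, and hence $Y(t^N)\ge\lambda$ by right-continuity. Markov's inequality now gives \eqref{goal}.
\end{proof}

\section{Argument for Theorem~\ref{thm2}}\label{sec:2}

Theorems~\ref{thm1} and~\ref{thm4} show that
\begin{equation}\label{L2}
\sup_{0\le t\le T}\|h^N(t)-u(t)\|_2\to0\quad\text{in probability.}
\end{equation}
We only have to check that no mass escapes to infinity, and conservation of mass is enough for this.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $m$ with $\PP[M_N\le m]\ge1/2$ for all $N$. By \eqref{L2}, each $u_i(t)$ is an $L^2$-limit of non-negative functions of mass at most $m$. Hence $u_i(t)\ge0$, and $\|u_i(t)\|_1\le m$ by Fatou's lemma.

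Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ on the unit ball, and put $\chi_R=\chi(\cdot/R)$ for $R\ge1$. Testing \eqref{sys} with $\chi_R$ gives
\begin{equation}\label{mass}
|\langle u_i(t)-u_i^0,\chi_R\rangle|\le\int_0^T\Big(\sigma_im\|\Lambda^{2\alpha}\chi_R\|_\infty+\|u_i\|_2\|B_iu\|_2\|\nabla\chi_R\|_\infty\Big)\dd\tau\le\frac CR,
\end{equation}
where $C$ now depends on $m$. Letting $R\to\infty$ shows that $u_i$ conserves mass. Therefore
\[
\langle u_i(t),1-\chi_R\rangle\le\langle u_i^0,1-\chi_R\rangle+C/R .
\]
For $f\in\mathcal B$ we have $\|f\chi_R-W_N*(f\chi_R)\|_\infty\lesssim\kappa_N^{-1}$. Hence, for fixed $R$, \eqref{L2} and \eqref{init} give
\[
e_{N,R}:=\sup_{t\le T}\sup_{f\in\mathcal B}|\langle S_i^N(t)-u_i(t),f\chi_R\rangle|
\lesssim\|\chi_R\|_2\sup_{t\le T}\|h^N(t)-u(t)\|_2+M_N\kappa_N^{-1}\to0
\]
in probability. The mass of $S_i^N$ is also conserved. Taking $f=1$ at the times $0$ and $t$ and using \eqref{mass}, we get
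\[
\langle S_i^N(t),1-\chi_R\rangle\le\langle S_i^N(0),1-\chi_R\rangle+2e_{N,R}+C/R .
\]
Splitting $f=f\chi_R+f(1-\chi_R)$ therefore yields
\[
\sup_{t\le T}d(S_i^N(t),u_i(t))\le3e_{N,R}+\langle S_i^N(0)+u_i^0,1-\chi_R\rangle+2C/R .
\]
Let $N\to\infty$ and then $R\to\infty$, and use \eqref{tight}.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec:3}

\begin{proof}
We use only that $B_i^N$ is linear and $|F(B_i^Nw)(\xi)|\lesssim|\xi|^\beta|F(w)(\xi)|$. This is also true of $B_i$, so the proof covers both systems. Constants may depend on $s$, but not on $T$ or $u^0$. Let $\mathcal X$ be the Banach space of all $v\in C([0,T];H^s)^n$ with $\|v\|_{\mathcal X}<\infty$.

\medskip
\noindent\textbf{Step 1: The linear equation.}
After a Fourier transform, the problem $\partial_tv_i+\sigma_i\Lambda^{2\alpha}v_i=\diver J_i$, $v(0)=u^0$, is a linear ODE for each $\xi$. By Young's inequality its solution satisfies
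\[
\partial_t|F(v_i)|^2+\sigma_i|\xi|^{2\alpha}|F(v_i)|^2\le\sigma_i^{-1}|\xi|^{2(1-\alpha)}|F(J_i)|^2 .
\]
We integrate in time and then against $\jb\xi^{2s}\dd\xi$, and obtain
\begin{equation}\label{linear}
\|v\|_{\mathcal X}\le C_0\big(\|u^0\|_{H^s}+\|\Lambda^{1-\alpha}J\|_{L^2(0,T;H^s)}\big).
\end{equation}
If the right-hand side is finite, then $v\in C([0,T];H^s)^n$ by dominated convergence.

\medskip
\noindent\textbf{Step 2: The bilinear estimate.}
Let $0\le a\le\alpha-\gamma$ with $a<d/2$. Then $\int|\xi|^{-2a}\jb\xi^{-2s}\dd\xi<\infty$, so $\|F(v)\|_1\lesssim\|\Lambda^av\|_{H^s}$. Both $|\xi|$ and $|\eta|$ are at most $2\max\{|\xi-\eta|,|\eta|\}$, and hence
\[
|\xi|^{1-\alpha}\jb\xi^s|\eta|^\beta\lesssim|\xi-\eta|^\gamma\jb{\xi-\eta}^s+|\eta|^\gamma\jb\eta^s .
\]
Young's inequality for convolutions therefore gives
\[
\|\Lambda^{1-\alpha}(v_iB_i^Nw)\|_{H^s}\lesssim\|\Lambda^\gamma v\|_{H^s}\|\Lambda^aw\|_{H^s}+\|\Lambda^av\|_{H^s}\|\Lambda^\gamma w\|_{H^s}.
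\]
For $0\le b\le\alpha$, H\"older's inequality in $\xi$ shows that $\|\Lambda^bv\|_{H^s}\le\|v\|_{H^s}^{1-b/\alpha}\|\Lambda^\alpha v\|_{H^s}^{b/\alpha}$. Thus the norm of $\Lambda^bv$ in $L^{2\alpha/b}(0,T;H^s)$ is at most $\|v\|_{\mathcal X}$. By H\"older's inequality in time,
\begin{equation}\label{bilinear}
\|\Lambda^{1-\alpha}(v_iB_i^Nw)\|_{L^2(0,T;H^s)}\lesssim T^{(\alpha-\gamma-a)/(2\alpha)}\|v\|_{\mathcal X}\|w\|_{\mathcal X}.
\end{equation}

\medskip
\noindent\textbf{Step 3: The fixed point.}
Map $w\in\mathcal X$ to the solution from Step~1 with $J_i=w_iB_i^Nw$. By \eqref{linear} and \eqref{bilinear}, this is a contraction of the closed ball of radius $2C_0\|u^0\|_{H^s}$ into itself, provided that $T^{(\alpha-\gamma-a)/(2\alpha)}\|u^0\|_{H^s}$ is below a constant independent of $N$ and $T$. The choice $a=0$ proves i). Under the assumption of ii) we may take $a=\alpha-\gamma=2\alpha-1-\beta$, and then the smallness condition does not involve $T$.
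\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{sec:4}

\begin{proof}
The difference $z=\uh^N-u$ solves $\partial_tz_i+\sigma_i\Lambda^{2\alpha}z_i=\diver J_i$, $z(0)=0$, with
\[
J_i=z_i\,B_i^N\uh^N+u_i\,B_i^Nz+u_i\,B_i(\hat W_N*u-u).
\]
The last claim of Lemma~\ref{lem} and \eqref{moll} give $\|J\|_{H^{1-\alpha}}\lesssim\|z\|_{H^\gamma}+\hat\kappa_N^{-1}$. We test the equation with $z_i$ and use Young's inequality and \eqref{absorb}, as for \eqref{drift}. This yields
\[
\frac{\mathrm d}{\mathrm dt}\|z\|_2^2+\sigma\|z\|_{H^\alpha}^2\lesssim\|z\|_2^2+\hat\kappa_N^{-2},
\]
and Gr\"onwall's inequality gives the stated rate. For two solutions of the same system the last term of $J_i$ is absent, and the same computation shows that they coincide.
\end{proof}

\section*{Appendix}

We record the elementary facts used above. For all $\xi,\eta\in\R^d$,
\begin{equation}\label{peetre}
\jb\xi\le\sqrt2\,\jb{\xi-\eta}\jb\eta .
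\end{equation}
Since $\gamma<\alpha$, for every $\varsigma>0$ there is $C_\varsigma$ with
\begin{equation}\label{absorb}
\jb\xi^{2\gamma}\le\varsigma\jb\xi^{2\alpha}+C_\varsigma .
\end{equation}
By \eqref{W} we have $|1-F(W_1)(\xi)|\lesssim|\xi|$ and $\jb\xi^r|F(W_1)(\xi/\hat\kappa_N)|\lesssim\hat\kappa_N^r$. Hence
\begin{equation}\label{moll}
\|W_N*f-f\|_{H^a}\lesssim\kappa_N^{-1}\|f\|_{H^{a+1}},\qquad \|\hat W_N*f\|_{H^r}\lesssim\hat\kappa_N^r\|f\|_2 .
\end{equation}
The first bound also holds for $\hat W_N$, with $\hat\kappa_N$ in place of $\kappa_N$.

Finally, let $v$ be a solution of \eqref{sys} or \eqref{reg}. By interpolation $v\in C([0,T];H^a)^n$ for every $a<r$. In particular, $v$ is continuous with values in $H^2\cap C_b^1$, and $B_iv$ and $B_i^Nv$ are continuous with values in $H^1$. The equation then shows that $\partial_tv\in C([0,T];L^2)^n$.

\end{document}
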